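# A short proof of boundary regularity for stable solutions in $C^{1,1}$ domains, without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Erneta's global estimates for stable solutions of $-Lu=f(u)$ in $C^{1,1}$ domains: a $W^{1,2+\gamma}$ bound in every dimension and a Hölder bound for $n\le 9$. The proof is quantitative and treats interior and boundary points together. It uses no radial Poincaré inequality, no third derivatives, and no approximation of the domain or the solution. It also shows that the convexity of $f$ is unnecessary.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded $C^{1,1}$ domain and let $L=a_{ij}\partial_{ij}+b_i\partial_i$. We assume that $A=(a_{ij})$ is symmetric and Lipschitz in $\overline\Omega$, that $c_0I\le A\le C_0I$ with $c_0>0$, and that $b\in L^\infty(\Omega)$. A solution of $-Lu=f(u)$ is *stable* if some positive $\varphi\in W^{2,n}_{\rm loc}$ satisfies $L\varphi+f'(u)\varphi\le0$ a.e. By *the data* we mean $\Omega$, $n$, $c_0$, $C_0$, $\|\nabla A\|_{L^\infty}$ and $\|b\|_{L^\infty}$.

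**Theorem.** *Let $f\in C^1(\mathbb R)$ be nonnegative and nondecreasing. Let $u\in C^0(\overline\Omega)\cap W^{2,n}_{\rm loc}(\Omega)$ be a nonnegative stable solution of $-Lu=f(u)$ in $\Omega$, with $u=0$ on $\partial\Omega$. Put $q=2n/(n-1)$, with $q=\infty$ if $n=1$. Then*
$$\|\nabla u\|_{L^{q}(\Omega)}\le C\|u\|_{L^1(\Omega)},\tag{1.1}$$
*and*
$$\|u\|_{C^\alpha(\overline\Omega)}\le C\|u\|_{L^1(\Omega)}\qquad\text{if }n\le9.\tag{1.2}$$
*Here $\alpha>0$ depends only on $n$, and $C$ depends only on the data.*

### Previous results

Cabré, Figalli, Ros-Oton and Serra [5] proved these estimates, with some $q=q(n)>2$, for the Laplacian in $C^3$ domains, assuming also that $f$ is convex. The range $n\le9$ is optimal. Cabré [1, 2] simplified their proof in balls and half-balls, replacing its compactness arguments by two *radial Poincaré inequalities*.

Building on this, Erneta [8, Theorem 1.1] proved the theorem above for convex $f$ and $b\in L^\infty(\Omega)\cap C^0(\Omega)$, with some $q(n)>2$ and with $\alpha=\alpha(n,c_0,C_0)$. To my knowledge this is the only available proof in that generality. It spans three papers [6, 7, 8].

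Huang, Zhou and Zou [11] recently proved interior estimates for the Laplacian with sign-changing $f$. Their results include the exponent $2n/(n-1)$ and a shorter proof of the interior radial Poincaré inequality. They announce a paper on boundary regularity with variable coefficients, which I have not seen.

### What is new

Stability controls a weighted integral of the radial derivative $u_r$. The main difficulty is to pass from $u_r$ to $\nabla u$. At the boundary, [1, 8] do this by differentiating the equation along dilations, solving an auxiliary mixed boundary value problem, and using convexity, stability and interpolation. Our proof rests instead on three observations.

1. **The boundary flux is controlled by $u_r$ and $F(u)$**, where $F(t)=\int_0^tf$. In the Pohozaev identity for $\zeta(|x|)e_n$, with $\zeta$ nonincreasing, the full gradient has a favorable sign (Lemma 2). The stability computation that controls $u_r$ also controls $F(u)$ (Lemma 5).

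2. **One truncation replaces both radial Poincaré inequalities.** If we test the equation with a truncation of $u$ times a radial cutoff, only $u_r$ and the boundary flux appear on the right, up to small errors (Lemma 4).

3. **The boundary Hessian estimate follows from the weak linearized equation**, through a one-line algebraic identity (Lemma 3). This needs only two derivatives of $u$. It removes the exhaustion by smooth domains, the monotone iteration and the uniqueness theorem used in [8].

Neither the convexity of $f$ nor the continuity of $b$ is used, and $\alpha$ depends only on $n$. Whether the three hypotheses $f,f',f''\ge0$ can be relaxed at the boundary is listed as open, even for the Laplacian, in [3, §3.5.5].

Several ingredients are borrowed, and are proved again below.

- The test functions $|x|^{1-n/2}\,x\cdot\nabla u$ and $|\nabla u|-u_n$ come from [5], with antecedents in [4] and [12].
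- The use of $\operatorname{div}(|\nabla u|\nabla u)$, and of a Pohozaev identity to bound the flux by the full energy, also come from [5]. The Pohozaev identity in the direction $e_n$ is classical; compare [9].
- The integral form of stability for $L$ is from [6].
- The final iteration is the usual hole-filling argument.

### Standard facts used

Besides the Sobolev and Poincaré inequalities, we use two textbook results.

**(F1)** [10, Theorems 9.15 and 9.5]. For $g\in L^p(\Omega)$ with $n<p<\infty$, the problem $Lv=g$ in $\Omega$, $v=0$ on $\partial\Omega$, has a solution in $W^{2,p}(\Omega)$. It is the only solution in $C^0(\overline\Omega)\cap W^{2,n}_{\rm loc}(\Omega)$.

**(F2)** Morrey's lemma [10, Theorem 7.19]. If $v\in H^1(\mathbb R^n)$, $0<\alpha<1$, and $\int_{B_\rho(y)}|\nabla v|^2\le M^2\rho^{n-2+2\alpha}$ for all balls, then $[v]_{C^\alpha}\le C(n,\alpha)M$.

Since $f(u)$ is bounded, (F1) shows that the solution in the theorem lies in $W^{2,p}(\Omega)$ for all $p<\infty$, and hence in $C^1(\overline\Omega)$. We use this only qualitatively.

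## 2. The local setting

We treat two cases at once:

- the *interior case*: $U_\rho=B_\rho$ and $\Gamma_\rho=\emptyset$;
- the *boundary case*: $U_\rho=B_\rho\cap\{x_n>0\}$ and $\Gamma_\rho=B_\rho\cap\{x_n=0\}$.

Write $r=|x|$, $u_r=\frac xr\cdot\nabla u$, $\langle p,p'\rangle=Ap\cdot p'$ and $|p|_A^2=\langle p,p\rangle$. In Sections 2 and 3, constants depend only on $n$, including those implicit in $O(\cdot)$. Integrals with no domain indicated are over $U_4$. A *cutoff for $(\rho,\rho')$* is a fixed smooth nonincreasing function $\zeta=\zeta(r)$ that equals $1$ in $B_\rho$ and has compact support in $B_{\rho'}$.

**Definition.** Let $0<\varepsilon\le\frac18$. We call $u$ an *$\varepsilon$-solution* if $u\in W^{2,p}(U_4)$ for all $p<\infty$, $u\ge0$, $u=0$ on $\Gamma_4$, and $u$ is a stable solution of
$$-\operatorname{div}(A\nabla u)-\beta\cdot\nabla u=f(u)\quad\text{in }U_4,\tag{2.1}$$
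where $f$ is as in the theorem, $A$ is symmetric, and
$$A(0)=I,\qquad \|A(x)-A(x')\|\le\varepsilon|x-x'|,\qquad|\beta|\le\varepsilon .$$

For an $\varepsilon$-solution, $\|A-I\|\le\varepsilon r\le\frac12$, and $\nabla u=u_ne_n$ with $u_n\ge0$ on $\Gamma_4$. Moreover,
$$a_{ij}u_{ij}=-f(u)+O(\varepsilon|\nabla u|).\tag{2.2}$$
If $c>0$ and $0<\rho\le1$, then $c\,u(\rho\,\cdot)$ is again an $\varepsilon$-solution, with nonlinearity $c\rho^2f(\cdot/c)$.

We first record the stability inequality, the linearized equation and the Pohozaev identity.

**Lemma 1.** *Let $u$ be an $\varepsilon$-solution, let $\xi\in H^1_0(U_4)$ and $1\le k\le n$, and let $X$ be a Lipschitz vector field with compact support in $B_4$. Then*
$$\int f'(u)\xi^2\le\int|\nabla\xi|_A^2+\varepsilon\int\big(|\xi||\nabla\xi|+\xi^2\big),\tag{S}$$
$$\int f'(u)u_k\xi=\int\langle\nabla u_k,\nabla\xi\rangle+O\Big(\varepsilon\int|\nabla u||\nabla\xi|\Big),\tag{L}$$
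$$\begin{aligned}\frac12\int_{\Gamma_4}a_{nn}u_n^2X^n+\int F(u)\operatorname{div}X
&=\int\Big(\frac12|\nabla u|^2\operatorname{div}X-u_iu_j\partial_iX^j\Big)\\
&\quad+O\Big(\varepsilon\int|\nabla u|^2\big(|X|+r|DX|\big)\Big).\end{aligned}\tag{P}$$

*Proof.* By density we may assume $\xi\in C_c^\infty(U_4)$.

Multiply the inequality for $\varphi$ by $\xi^2/\varphi$ and integrate by parts. With $Z=\xi\nabla\varphi/\varphi$, we get
$$\int f'(u)\xi^2\le\int\big(2\langle\nabla\xi,Z\rangle-\xi\beta\cdot Z-|Z|_A^2\big)\le\int\big|\nabla\xi-\tfrac12\xi A^{-1}\beta\big|_A^2 .$$
Expanding the square gives (S).

Next, (2.1) and integration by parts give
$$\int f'(u)u_k\xi=-\int f(u)\xi_k=\int\partial_k(A\nabla u)\cdot\nabla\xi+\int(\beta\cdot\nabla u)\xi_k ,$$
which implies (L).

Finally, let $W=(X\cdot\nabla u)A\nabla u+\big(F(u)-\frac12|\nabla u|_A^2\big)X$. By (2.1),
$$\operatorname{div}W=a_{ik}u_ku_j\partial_iX^j+\big(F(u)-\tfrac12|\nabla u|_A^2\big)\operatorname{div}X+O\big(\varepsilon|X||\nabla u|^2\big).$$
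On $\Gamma_4$ we have $W^n=\frac12a_{nn}u_n^2X^n$, and the outer normal is $-e_n$. The divergence theorem and $\|A-I\|\le\varepsilon r$ give (P). ∎

## 3. Local estimates

Throughout this section $u$ is an $\varepsilon$-solution. Let $G=F(u)\ge0$ in the boundary case and $G=0$ in the interior case. Put
$$E=\int_{U_4}|\nabla u|^2,\qquad R=\int_{U_3}(u_r^2+G).$$

**Lemma 2 (boundary flux).** *We have $R\le CE$ and*
$$\int_{\Gamma_2}u_n^2\le C\big(\sqrt{RE}+\varepsilon E\big)\le CE .$$

*Proof.* Only the boundary case needs proof. Since $f$ is nondecreasing, $F(u)\le uf(u)$. Test (2.1) with $u\zeta$, where $\zeta$ is a cutoff for $(3,4)$. By Poincaré's inequality for functions vanishing on $\Gamma_4$,
$$\int_{U_3}F(u)\le\int f(u)u\zeta\le C\int\big(|\nabla u|^2+u|\nabla u|\big)\le CE .$$
Hence $R\le CE$.

Now let $\zeta$ be a cutoff for $(2,3)$ and take $X=\zeta e_n$ in (P):
$$\frac12\int_{\Gamma_4}a_{nn}u_n^2\zeta=\frac12\int|\nabla u|^2\partial_n\zeta-\int F(u)\partial_n\zeta-\int\zeta'u_ru_n+O(\varepsilon E).$$
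The first term on the right is nonpositive, because $\partial_n\zeta=\zeta'x_n/r\le0$ in the half-ball. The next two are bounded by $C(R+\sqrt{RE})\le C\sqrt{RE}$. ∎

**Lemma 3 (Hessian estimate).** *We have*
$$\int_{U_1}|\nabla u||D^2u|\le CE\qquad\text{and}\qquad\|\nabla u\|_{L^q(U_1)}^2\le CE .$$

*Proof.* Let $\zeta$ be a cutoff for $(1,2)$ and put $H=\int|\nabla u||D^2u|\,\zeta<\infty$. Where $\nabla u\ne0$, write
$$\nu=\frac{\nabla u}{|\nabla u|},\qquad\lambda=D^2u\,\nu\cdot\nu,\qquad T=D^2u-\lambda\,\nu\otimes\nu .$$
On $\{\nabla u=0\}$ we have $D^2u=0$ a.e., and we set $\lambda=0$ and $T=0$.

*Step 1: $\int|T|^2\zeta^2\le C(H+E)$.* The functions $u_1,\dots,u_{n-1}$ and $w=|\nabla u|-u_n$ are continuous, belong to $H^1(U_4)$, and vanish on $\Gamma_4$. Also $|w|\le2|\nabla u|$ and $|\nabla w|\le2|D^2u|$. Squaring $w+u_n=|\nabla u|$ gives
$$w^2=\sum_{k<n}u_k^2-2u_nw .\tag{3.1}$$
Apply (L) with $\xi=u_k\zeta^2$ for each $k<n$, and with $\xi=w\zeta^2$ for $k=n$. Since $|\nabla(\zeta^2)|\le C\zeta$, identity (3.1) gives
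$$\int f'(u)w^2\zeta^2=\int\Big(\sum_{k<n}|\nabla u_k|_A^2-2\langle\nabla u_n,\nabla w\rangle\Big)\zeta^2+O(H+E).$$
By (S) with $\xi=w\zeta$, the left side is at most $\int|\nabla w|_A^2\zeta^2+C(H+E)$. Since $\nabla w+\nabla u_n=\nabla|\nabla u|$, completing the square yields
$$\int\Big(\sum_{k\le n}|\nabla u_k|_A^2-\big|\nabla|\nabla u|\big|_A^2\Big)\zeta^2\le C(H+E).$$

Where $\nabla u\neq0$, complete $\nu$ to an orthonormal basis $\tau_1,\dots,\tau_{n-1},\nu$. The sum $\sum_k|D^2u\,e_k|_A^2$ is the same for every orthonormal basis, and $\nabla|\nabla u|=D^2u\,\nu$. So the expression in parentheses equals $\sum_{i<n}|D^2u\,\tau_i|_A^2$. This is at least $\frac14|T|^2$, because $D^2u$ is symmetric and $A\ge\frac12I$. Step 1 follows.

*Step 2: conclusion.* By (2.2) and $f\ge0$,
$$\lambda|\nu|_A^2+\operatorname{tr}(AT)\le C|\nabla u|.$$
Thus $\lambda^+\le C(|T|+|\nabla u|)$. Since $|\lambda|=2\lambda^+-\lambda$, we get $|D^2u|\le-\lambda+C(|T|+|\nabla u|)$. On the other hand, $\operatorname{div}(|\nabla u|\nabla u)=|\nabla u|(2\lambda+\operatorname{tr}T)$. Therefore
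$$|\nabla u||D^2u|\le-\tfrac12\operatorname{div}(|\nabla u|\nabla u)+C|\nabla u||T|+C|\nabla u|^2 .$$
Multiply by $\zeta$ and integrate by parts. By Lemma 2, the Cauchy–Schwarz inequality and Step 1,
$$H\le\frac12\int_{\Gamma_2}u_n^2+C\int|\nabla u||T|\zeta+CE\le C\sqrt{E(H+E)}+CE .$$
Hence $H\le CE$. In particular, $|\nabla u|^2$ has norm at most $CE$ in $W^{1,1}(U_1)$, which embeds in $L^{q/2}(U_1)$. ∎

For $j\ge0$, let $E_j$ and $R_j$ be the quantities $E$ and $R$ for the $\varepsilon$-solution $u(4^{-j}\cdot)$. Explicitly,
$$E_j=4^{j(n-2)}\int_{U_{4\cdot4^{-j}}}|\nabla u|^2,\qquad R_j=4^{j(n-2)}\int_{U_{3\cdot4^{-j}}}(u_r^2+G).$$
The sum $S=\sum_{j\ge0}E_j$ is finite, because $\nabla u$ is bounded.

**Lemma 4 (one step of decay).** *There is $\varepsilon_1(n)>0$ such that, if $\varepsilon\le\varepsilon_1$, then*
$$E_{j+1}\le\tfrac12E_j+CR_j\qquad\text{for all }j\ge0 .$$

*Proof.* By scaling we may assume $j=0$ and $E=1$. Then $R\le C$. Let $m$ be the mean of $u$ over $U_1$, and let $K>0$.

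By the Poincaré and Chebyshev inequalities, $U_1\cap\{|u-m|\ge K\}$ has measure at most $CK^{-2}$. Since $1-2/q=1/n$, Hölder's inequality and Lemma 3 give
$$\int_{U_1\cap\{|u-m|\ge K\}}|\nabla u|^2\le CK^{-2/n}.\tag{3.2}$$

Let $g(t)=\min\{(m+K-t)^+,2K\}$ and let $\zeta$ be a cutoff for $(1,2)$. Multiply (2.1) by $g(u)\zeta\ge0$ and integrate by parts. Since $f\ge0$,
$$\int_{\{|u-m|<K\}}|\nabla u|_A^2\,\zeta\le\int g(u)\big(\langle\nabla u,\nabla\zeta\rangle-\zeta\,\beta\cdot\nabla u\big)+g(0)\int_{\Gamma_2}a_{nn}u_n\zeta .$$
Because $\zeta$ is radial, $\langle\nabla u,\nabla\zeta\rangle=\zeta'u_r+O(\varepsilon|\nabla u|)$. Using $0\le g\le2K$ and Lemma 2, we bound the right side by
$$CK\Big(R^{1/2}+\varepsilon+\big(R^{1/2}+\varepsilon\big)^{1/2}\Big)\le CK\big(R^{1/4}+\varepsilon^{1/2}\big).$$
Together with (3.2), this gives
$$E_1=4^{n-2}\int_{U_1}|\nabla u|^2\le CK^{-2/n}+CK\varepsilon^{1/2}+CKR^{1/4}.$$
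Choose $K=K(n)$ so that the first term is at most $\frac16$. Then choose $\varepsilon_1$ so that the second is at most $\frac16$. By Young's inequality, the third is at most $\frac16+CR$. ∎

**Lemma 5 (summability).** *If $3\le n\le9$, then*
$$\sum_{j\ge0}R_j\le C(E+\varepsilon S).$$

*Proof.* Let $\zeta$ be a cutoff for $(\frac34,1)$. For $\delta>0$ put
$$\eta=(r+\delta)^{1-n/2}\zeta,\qquad v=x\cdot\nabla u,\qquad\phi=v\eta^2,\qquad X=\eta^2x .$$
Both $v$ and $X^n$ vanish on $\Gamma_4$. Uniformly in $\delta$,
$$\eta+r|\nabla\eta|\le Cr^{1-n/2},\qquad|v|\le r|\nabla u|,\qquad|\nabla v|\le|\nabla u|+r|D^2u| .$$
Consequently, each error term below that carries a factor $\varepsilon$ is bounded by
$$C\varepsilon\int_{U_1}\big(r^{3-n}|\nabla u|^2+r^{4-n}|\nabla u||D^2u|\big)\le C\varepsilon\sum_{j\ge0}4^{-j}E_j\le C\varepsilon S .$$
Here we split $U_1$ into the shells $U_{4^{-j}}\setminus U_{4^{-j-1}}$ and applied Lemma 3 to $u(4^{-j}\cdot)$.

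Take $\xi=x_k\phi$ in (L) and sum over $k$. Since $x_k\nabla u_k=\nabla v-\nabla u$,
$$\begin{aligned}\int f'(u)v^2\eta^2&=\int\big(\langle\nabla v,\nabla\phi\rangle-\langle\nabla u,\nabla\phi\rangle+a_{ij}u_{ij}\phi\big)+O(\varepsilon S)\\
&=\int\langle\nabla v,\nabla\phi\rangle-2\int f(u)\phi+O(\varepsilon S),\end{aligned}$$
where the second line uses (2.1) and (2.2).

Now apply (S) with $\xi=v\eta$. We have $|\nabla(v\eta)|_A^2=\langle\nabla v,\nabla\phi\rangle+v^2|\nabla\eta|_A^2$, and $f(u)\phi=X\cdot\nabla(F(u))$. Hence $P:=\int F(u)\operatorname{div}X$ satisfies
$$2P\le\int v^2|\nabla\eta|^2+C\varepsilon S .\tag{3.3}$$
On the other hand, (P) gives
$$P=\int\Big(\frac12|\nabla u|^2\operatorname{div}X-u_iu_j\partial_iX^j\Big)+O(\varepsilon S).\tag{3.4}$$

Let $\delta\to0$ in (3.3) and (3.4). Dominated convergence applies, because $u$ and $\nabla u$ are bounded and $r^{2-n}$ is integrable. In $U_{3/4}$ we now have
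$$\operatorname{div}X=2r^{2-n},\qquad u_iu_j\partial_iX^j=r^{2-n}\big(|\nabla u|^2-(n-2)u_r^2\big),$$
and $v^2|\nabla\eta|^2=\frac{(n-2)^2}4r^{2-n}u_r^2$. The region outside $U_{3/4}$ contributes $O(E)$ to the right sides of (3.3) and (3.4). With $J=\int_{U_{3/4}}r^{2-n}u_r^2$, we obtain
$$2P\le\tfrac{(n-2)^2}4J+C(E+\varepsilon S),\qquad P=(n-2)J+O(E+\varepsilon S).$$
Since
$$2(n-2)-\tfrac{(n-2)^2}{4}=\tfrac{(n-2)(10-n)}4>0,$$
both $J$ and $P$ are at most $C(E+\varepsilon S)$.

In the boundary case, $\int_{U_3}F(u)\le CE$ by Lemma 2, so $P=2\int_{U_{3/4}}r^{2-n}F(u)+O(E)$. Thus in both cases
$$\int_{U_{3/4}}r^{2-n}(u_r^2+G)\le C(E+\varepsilon S).$$
This integral controls $\sum_{j\ge1}R_j$, because $\sum_{j:\,4^j<3/r}4^{j(n-2)}\le Cr^{2-n}$ for $n\ge3$. Finally, $R_0\le CE$. ∎

**Proposition 6.** *If $3\le n\le9$, there are $\varepsilon_0\in(0,\frac18]$ and $\alpha\in(0,1)$, depending only on $n$, such that every $\varepsilon_0$-solution satisfies*
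$$\rho^{2-n}\int_{U_\rho}|\nabla u|^2\le C\rho^{2\alpha}E\qquad\text{for }0<\rho\le4 .$$

*Proof.* Let $\varepsilon\le\varepsilon_1$. Summing Lemma 4 over $j$ and using Lemma 5, we get
$$S-E\le\tfrac12S+C(E+\varepsilon S).$$
Since $S<\infty$, for $\varepsilon=\varepsilon_0(n)$ small this gives $S\le C_*E$, with $C_*=C_*(n)\ge2$.

Apply this to $u(4^{-j}\cdot)$. The tails $S_j=\sum_{i\ge j}E_i$ satisfy $S_j\le C_*(S_j-S_{j+1})$. Hence
$$E_j\le S_j\le(1-1/C_*)^jC_*E .$$
Define $\alpha$ by $4^{-2\alpha}=1-1/C_*$, and choose $j$ with $4^{-j}<\rho\le4^{1-j}$. ∎

## 4. Proof of the theorem

Constants now depend on the data. Take $\varepsilon_0$ from Proposition 6 if $3\le n\le9$, and $\varepsilon_0=\frac18$ otherwise. We may assume $u\not\equiv0$. Put $N=\|\nabla u\|_{L^2(\Omega)}$.

### Step 1. Charts

Fix $r_0\in(0,1]$, depending only on $\Omega$, such that within distance $r_0$ of each boundary point, $\Omega$ is a $C^{1,1}$ epigraph with uniform bounds. Call $(y,s)$ *admissible* if $0<s\le r_0$ and either $y\in\partial\Omega$ or $B_s(y)\subset\Omega$.

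We claim that for each admissible pair there is a $C^{1,1}$ embedding $\Psi:B_4\to B_s(y)$ such that:

- $\Psi(0)=y$ and $\Psi^{-1}(\Omega)=U_4$;
- $\Psi/s$ is $\Lambda$-bi-Lipschitz, with $\Lambda$ depending only on the data;
- $u\circ\Psi$ is an $\varepsilon_0$-solution.

If $y\in\Omega$, let $\Phi(x)=y+x$. If $y\in\partial\Omega$, choose axes so that $\Omega$ is locally $y+\{x_n>h(x')\}$ with $h(0)=0$, and let $\Phi(x)=y+(x',x_n+h(x'))$. With $\Theta=\Phi^{-1}$, the chain rule transforms $L$ into the operator with coefficients
$$\tilde a_{ij}=(a_{kl}\,\partial_k\Theta^i\,\partial_l\Theta^j)\circ\Phi,\qquad\tilde b_i=(L\Theta^i)\circ\Phi .$$
The matrix $\tilde A$ is Lipschitz and uniformly elliptic, and $\tilde b$ is bounded, with bounds depending only on the data. This change of variables preserves $W^{2,p}$. It also preserves stability, as one sees from $\varphi\circ\Phi$.

Choose an orthogonal matrix $Q$ such that $M=\tilde A(0)^{1/2}Q$ maps $\{x_n>0\}$ onto itself, and set $\Psi(x)=\Phi(\kappa sMx)$ with $\kappa>0$ small. The equation for $u\circ\Psi$ has nonlinearity $(\kappa s)^2f$ and coefficients
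$$M^{-1}\tilde A(\kappa sMx)M^{-T}\qquad\text{and}\qquad\kappa sM^{-1}\tilde b(\kappa sMx).$$
The matrix equals $I$ at the origin. Its Lipschitz constant and the drift are at most $C\kappa$. So the equation has the form (2.1) with $|\beta|\le C\kappa$. Fixing $\kappa$ small in terms of the data proves the claim.

Note that $\Psi(B_t)\supset B_{st/\Lambda}(y)$ for $t\le4$.

### Step 2. Proof of (1.1)

Cover $\overline\Omega$ by finitely many balls $B_{s/\Lambda}(y)$ with $(y,s)$ admissible. The cover can be chosen depending only on the data. Lemmas 2 and 3, applied in the corresponding charts, give
$$\|\nabla u\|_{L^2(\partial\Omega)}+\|\nabla u\|_{L^q(\Omega)}\le CN .\tag{4.1}$$

To bound $N$, we repeat the truncation of Lemma 4. Write $L$ in divergence form, multiply $-Lu\ge0$ by $(K-u)^+$, and integrate by parts. For every $K>0$ this gives
$$\int_{\{u<K\}}|\nabla u|^2\le CK\Big(\int_{\partial\Omega}|\nabla u|+\int_\Omega|\nabla u|\Big)\le CKN .$$
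By Hölder's inequality, Chebyshev's inequality and (4.1),
$$\int_{\{u\ge K\}}|\nabla u|^2\le CN^2\big(\|u\|_{L^1(\Omega)}/K\big)^{1/n}.$$
Take $K$ to be a large multiple of $\|u\|_{L^1(\Omega)}$, so that the last expression is at most $N^2/2$. Adding the two bounds, we obtain
$$N\le C\|u\|_{L^1(\Omega)}.\tag{4.2}$$
Together with (4.1), this proves (1.1).

### Step 3. Proof of (1.2)

If $n\le2$, then $q\ge4$, and (1.2) with $\alpha=\frac12$ follows from (1.1) by the Sobolev embedding.

Let $3\le n\le9$. Extend $u$ by zero to a function in $H^1(\mathbb R^n)$, and put
$$\mathcal E(y,\rho)=\rho^{2-n}\int_{B_\rho(y)}|\nabla u|^2 .$$
For admissible $(y,s)$ we have
$$\mathcal E(y,\rho)\le C(\rho/s)^{2\alpha}\,\mathcal E(y,s)\qquad\text{for }0<\rho\le s .\tag{4.3}$$
This follows from Proposition 6 applied to $u\circ\Psi$ when $\rho\le s/\Lambda$, and it is trivial otherwise.

We claim that
$$\mathcal E(y,\rho)\le CN^2\rho^{2\alpha}\qquad\text{for all }y\in\mathbb R^n,\ \rho>0 .\tag{4.4}$$
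Let $d=\operatorname{dist}(y,\partial\Omega)$. There are four cases.

1. If $\rho\ge r_0$, the claim is trivial.
2. If $d=0$ and $\rho<r_0$, it follows from (4.3) with $s=r_0$.
3. If $\rho\ge d$, then $B_\rho(y)\subset B_{2\rho}(z)$ for some $z\in\partial\Omega$, and the first two cases apply at $z$.
4. If $\rho<s:=\min\{d,r_0\}$, then either $y\notin\Omega$ and $\mathcal E(y,\rho)=0$, or $(y,s)$ is admissible. In the latter case we combine (4.3) with (4.4) at radius $s$, which is already proved.

By (F2), (4.4) and (4.2), $[u]_{C^\alpha(\overline\Omega)}\le C\|u\|_{L^1(\Omega)}$. Since $u=0$ on $\partial\Omega$, this proves (1.2). ∎

## 5. A remark on the hypotheses

The monotonicity of $f$ was used only in Lemma 2, through $F(t)\le tf(t)$. The same proof therefore works for every nonnegative $f\in C^1(\mathbb R)$ such that
$$F(t)\le\mu\,tf(t)\qquad\text{for all }t\ge0,$$
since this condition is invariant under our rescalings. In that case $C$ and $\alpha$ depend also on $\mu$.

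Nonnegativity alone is not enough. On $\Omega=(-1,1)$, the function $u=1-\cosh(kx)/\cosh k$ solves $-u''=k^2(1-u)$ and vanishes at $\pm1$. It is stable, with $\varphi=1$. Since $\max u<1$, the nonlinearity extends from the range of $u$ to a positive $C^1$ function on $\mathbb R$. We have $0\le u\le1$, but $\|u'\|_{L^2}$ and every Hölder seminorm of $u$ tend to infinity as $k\to\infty$.
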